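\documentclass{article}

\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ti}{\widetilde}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Sharp sup-norm bounds on average for cusp forms\\ in the discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be an arithmetic subgroup of a semisimple group $G$, and let $\pi_\kappa$ be a discrete series representation of $G$ whose lowest $K$-type has highest weight $\kappa\lambda$. The highest weight vectors of this $K$-type in the copies of $\pi_\kappa$ in $L^2(\Gamma\bs G)$ form a space of cusp forms. For an orthonormal basis $\{f_j\}$ of this space we prove, under a mild condition on the centre, that the sup-norm of $\sum_j|f_j|^2$ has exact order $\kappa^{d+\nu}$ as $\kappa\to\infty$. Here $2d$ is the dimension of the orbit of $\lambda$, and $\nu$ is determined by the rational nilpotent elements in the asymptotic cone of this orbit. If $G$ is split of rank $r\geq2$, with exponents $m_1,\dots,m_r$, and $\pi_\kappa$ is generic, we also determine the mean square of the individual sup-norms $\|f_j\|_\infty$. It has exact order $\kappa^{(m_1^2+\dots+m_r^2)/2}$ for every orthonormal basis, in particular for a basis of Hecke eigenforms.
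\end{abstract}

\section{Introduction}

The size of a cusp form on a compact set is limited by local harmonic analysis. On a non-compact arithmetic quotient, a cusp form may become much larger on its way into a cusp, before it begins to decay. In higher rank the strength of this effect depends very much on the type of the form. For holomorphic Siegel cusp forms of degree $n$, the exponents that occur are quadratic in $n$. For Hecke--Maa\ss{} cusp forms on $\mathrm{GL}_n$ they are cubic in $n$, as was discovered by Brumley and Templier \cite{BT}; upper bounds with a larger cubic exponent are due to Blomer, Harcos and Maga \cite{BHM}.

This raises the problem of finding the invariant of the archimedean component that governs the size of a cusp form. In this paper we solve the problem, on average over an orthonormal basis, for all discrete series representations in the weight aspect.

\subsection{Sup-norm bounds for holomorphic cusp forms}

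Let $S_\kappa^\Gamma$ be the sum of the squared pointwise Petersson norms over an orthonormal basis of holomorphic cusp forms of weight $\kappa$ for a group $\Gamma$. For Fuchsian groups, Friedman, Jorgenson and Kramer \cite{FJK} proved that $S_\kappa^\Gamma\ll\kappa$ in the cocompact case and $S_\kappa^\Gamma\ll\kappa^{3/2}$ in the cofinite case. For the Siegel modular group of degree $n$, the order of $S_\kappa^\Gamma$ on compact sets is $\kappa^{n(n+1)/2}$ by Cogdell and Luo \cite{CL}, whereas
\begin{equation}\label{siegel}
\sup S_\kappa^\Gamma\asymp\kappa^{3n(n+1)/4}.
\end{equation}
The lower bound in \eqref{siegel} is due to Das and Krishna \cite{DK}. The upper bound was proved by Kramer and Mandal \cite{KM} with heat kernels and by Das \cite{Das} with Poincar\'e series. Estimates for Picard modular forms are given in \cite{ABR}.

These arguments rest on explicit kernels or Fourier expansions. They do not cover the quaternionic modular forms on $G_2$, nor the non-holomorphic discrete series that contribute to the cohomology of Siegel modular varieties. For such forms we know of no earlier determination of the exponent.

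\subsection{Cusp forms in the discrete series}\label{setting}

Let $\mathbf G$ be a simply connected, almost $\mb Q$-simple algebraic group over $\mb Q$, and let $\Gamma\subset\mathbf G(\mb Q)$ be an arithmetic subgroup. We assume that the connected Lie group $G=\mathbf G(\mb R)$ is non-compact and has a compact Cartan subgroup $T$. Let $K\supset T$ be a maximal compact subgroup. We identify $\xi\in\mf g$ with the linear form $\xi(X)=B(\xi,X)$, where $B$ is the Killing form, and we write $x\xi$ for $\Ad(x)\xi$.

Fix $\lambda\in\mf t$ such that $\exp X\mapsto e^{i\lambda(X)}$ is a character of $T$ and the stabilizer $L$ of $\lambda$ in $G$ is compact. Put
\[
\mc O:=G\lambda\cong G/L,\qquad 2d:=\dim\mc O .
\]
For large integers $\kappa$ there is a discrete series representation $\pi_\kappa$ of $G$ whose lowest $K$-type $\tau_\kappa$ has highest weight $\kappa\lambda$. Let $v\in\tau_\kappa$ be a unit vector of this weight, and set
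\[
\mc S_\kappa(\Gamma):=\big\{\iota(v)\;\big|\;\iota\in\mathrm{Hom}_G(\pi_\kappa,L^2(\Gamma\bs G))\big\}.
\]
This is a finite-dimensional space of cusp forms. For an orthonormal basis $\{f_j\}$ of it, we consider
\[
S_\kappa^\Gamma(g):=\sum_j|f_j(g)|^2\qquad(g\in G).
\]
The supremum of $S_\kappa^\Gamma$ is the maximum of $\|f\|_\infty^2/\|f\|_2^2$ on $\mc S_\kappa(\Gamma)$. If $L=K$, then $G/K$ is Hermitian and we recover the scalar-valued holomorphic cusp forms.

\subsection{Statement of results}

Let $\mc N$ be the asymptotic cone of $\mc O$, that is, the set of limits of convergent sequences $s_i\xi_i$ with $\xi_i\in\mc O$ and $s_i\to0^+$. It consists of nilpotent elements. It is the wave front set of $\pi_\kappa$ (see \cite{HHO}), although we shall not use this fact. For $F\in\mc N$ choose an $\mf{sl}_2$-triple $(E,H,F)$, with $E=H=0$ if $F=0$. Writing $\mf g_j(H)$ for the $j$-eigenspace of $\ad H$, we define
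\begin{equation}\label{defnu}
\nu(F):=\frac12\sum_{j\geq1}(j-1)\dim\mf g_j(H),\qquad \nu:=\max_{F\in\mc N\cap\mf g(\mb Q)}\nu(F).
\end{equation}

\begin{theorem}\label{main}
As $\kappa\to\infty$, we have $\sup_G S_\kappa^\Gamma\ll\kappa^{d+\nu}$. If $\Gamma$ is neat, or if $\kappa$ is restricted to weights for which $\pi_\kappa$ has trivial central character, then
\[
\sup_{g\in G}S_\kappa^\Gamma(g)\asymp\kappa^{d+\nu}\qquad\text{and}\qquad\dim\mc S_\kappa(\Gamma)\asymp\kappa^d .
\]
The implied constants depend only on $\mathbf G$, $\Gamma$ and $\lambda$.
\end{theorem}

We call $\lambda$ \emph{generic} if $\mathbf G$ is split over $\mb Q$ and $\mc N$ contains a regular nilpotent element. This corresponds to $\pi_\kappa$ having a Whittaker model \cite{Vog}. In that case $d=\sum_i m_i$ and $\nu=\frac12\sum_i m_i^2$, where $m_1,\dots,m_r$ are the exponents of $\mf g$. The following values are computed in Example~\ref{examples}. The first row gives back \eqref{siegel}.
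\[
\begin{array}{ll|c|c}
\mathbf G\ (\text{split})&\pi_\kappa&d&\nu\\ \hline
\mathrm{Sp}_{2n}&\text{holomorphic, scalar weight}&n(n+1)/2&n(n+1)/4\\
\mathrm{Sp}_{2n}&\text{holomorphic, regular weight}&n^2&n(n+1)/4\\
\mathrm{Sp}_{2n}&\text{generic}&n^2&n(4n^2-1)/6\\
G_2&\text{quaternionic}&5&7/2\\
G_2&\text{generic}&6&13\\
E_8&\text{generic}&120&1180
\end{array}
\]

By the lower bound in Theorem~\ref{main}, every orthonormal basis contains a form with $\|f_j\|_\infty\gg\kappa^{\nu/2}$. In the generic case we show that this is the true size of the individual sup-norms in mean square. The result holds even for the whole lowest $K$-type. For $f=\iota(v)$, let $\mathbf f=(\iota(w_i))_i$ be the vector-valued form obtained from an orthonormal basis $\{w_i\}$ of $\tau_\kappa$, so that $|f|\leq|\mathbf f|$.

\begin{theorem}\label{individual}
Let $\mathbf G$ be split of rank $r\geq2$ and let $\lambda$ be generic. Assume that $\Gamma$ is neat or that $\pi_\kappa$ has trivial central character. Then, as $\kappa\to\infty$, uniformly over all orthonormal bases $\{f_j\}$ of $\mc S_\kappa(\Gamma)$,
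\[
\frac1{\dim\mc S_\kappa(\Gamma)}\sum_j\|f_j\|_\infty^2\;\asymp\;\frac1{\dim\mc S_\kappa(\Gamma)}\sum_j\|\mathbf f_j\|_\infty^2\;\asymp\;\kappa^{(m_1^2+\dots+m_r^2)/2}.
\]
In particular, for every $R\geq1$, all but a proportion $O(R^{-2})$ of the basis satisfy $\|f_j\|_\infty\leq R\,\kappa^{(m_1^2+\dots+m_r^2)/4}$.
\end{theorem}

Theorem~\ref{individual} applies to bases of Hecke eigenforms, but it does not assert a lower bound for each eigenform separately.

\subsection{Strategy of the proof}

As in \cite{FJK,KM}, we treat cusp forms as the ground states of a Laplacian, periodize a kernel over $\Gamma$, and separate the contribution of the unipotent elements. We need no explicit formula for the kernel. Instead we use a spectral gap of size $\kappa$, and the fact that $X\in\mf g$ acts on $v$ as the scalar $i\kappa\lambda(X)$ up to an error $O(\sqrt\kappa)$. Vectors localized in this sense are a basic tool of Nelson and Venkatesh \cite{NV}, and they were applied to the sup-norm problem for $\mathrm{GL}_2$ by Assing and Toma \cite{AT}.

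Consider a point $ax$, where $a=\kappa^H$ lies in a split torus and $x$ is bounded. Counting unipotent elements gives $S_\kappa^\Gamma(ax)\ll\kappa^{d+\phi(H)}$ for a convex, piecewise linear function $\phi$. Along a root $\alpha$, our forms have a period of length about $\kappa^{-\alpha(H)}$, while their frequency is prescribed by $\kappa\,x\lambda$. So they are negligible unless $x\lambda$ nearly vanishes on every root space with $\alpha(H)>1$. This confines $H$ to a finite union $\mc P$ of polytopes.

We then show that $\phi$ attains its maximum on $\mc P$ at half the neutral element of a rational $\mf{sl}_2$-triple. The deformation used for this is familiar from the theory of Whittaker pairs \cite{GGS}. At the corresponding height the unipotent terms can be brought into phase, and this gives the lower bound. For Theorem~\ref{individual} we measure, at every height, the set where period and frequency are compatible.

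\subsection{Brief outline of the paper}

Section 2 collects what we need on discrete series and reduction theory, and identifies $\nu$ with the maximum of $\phi$ on $\mc P$. In Section 3 we construct the kernel and periodize it. The two theorems are proved in Section 4.

Throughout, $\kappa$ is large. Implied constants may depend on $\mathbf G$, $\Gamma$, $\lambda$, and on the compact sets $\Omega$ and the integers $m$ that occur, but on nothing else.

\section{Background on discrete series and arithmetic groups}

\subsection{Discrete series and the Laplacian}

Let $\mf g=\mf k\oplus\mf p$ be the Cartan decomposition, with involution $\theta$, and put $|X|^2=-B(X,\theta X)$. We regard a weight $i\mu$ of $T$ as the real linear form $\mu$ on $\mf t$, and write $(\cdot,\cdot)$ for the Euclidean inner product on such forms. Choose positive roots of $(\mf g_{\mb C},\mf t_{\mb C})$ for which $\lambda$ is dominant. Since $L$ is compact, $(\lambda,\beta)>0$ for every positive non-compact root $\beta$. Let $\rho_c$ and $\rho_n$ be the half-sums of the positive compact and non-compact roots, and let $\rho=\rho_c+\rho_n$.

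The representation $\pi=\pi_\kappa$ has Harish-Chandra parameter $\kappa\lambda+\rho_c-\rho_n$. Hence the Casimir element $\mc C$ of $G$ acts on it by
\[
\omega_\kappa=|\kappa\lambda+\rho_c-\rho_n|^2-|\rho|^2 .
\]
The group $L$ is a connected subgroup of $K$ and acts on $v$ by a character. We use the following known results.

\begin{theorem}\label{cited}
Let $\sigma$ be an irreducible unitary representation of $G$, with Casimir eigenvalue $\omega(\sigma)$.
\begin{itemize}
\item[(i)] \textup{(Schmid \cite[Theorem 1.3]{Sch})} The $K$-type $\tau_\kappa$ occurs exactly once in $\pi_\kappa$. Suppose that $\sigma$ contains $\tau_\kappa$, but no $K$-type of highest weight $\kappa\lambda-b$ with $b$ a non-empty sum of distinct positive non-compact roots. Then $\sigma\cong\pi_\kappa$.
\item[(ii)] \textup{(Parthasarathy's Dirac inequality; see \cite[Section 4]{VZ})} If $\sigma$ contains a $K$-type of highest weight $\mu$, and $w$ in the Weyl group of $K$ makes $\mu-\rho_n$ dominant, then $\omega(\sigma)+|\rho|^2\leq|w(\mu-\rho_n)+\rho_c|^2$.
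\item[(iii)] \textup{(Wallach \cite[Theorem 4.3]{Wal})} If $\sigma$ is tempered, then every copy of $\sigma$ in $L^2(\Gamma\bs G)$ is cuspidal.
\end{itemize}
\end{theorem}

Put $\Box:=\omega_\kappa-\mc C$, and let $P$ be the orthogonal projection of $L^2(\Gamma\bs G)$ onto $\mc S_\kappa(\Gamma)$.

\begin{proposition}\label{gap}
If $u\in C_c^\infty(\Gamma\bs G)$ is a highest weight vector of type $\tau_\kappa$ for the right action of $K$, then $\|u-Pu\|_2\ll\kappa^{-1}\|\Box u\|_2$.
\end{proposition}

\begin{proof}
Let $\sigma\not\cong\pi_\kappa$ be irreducible and unitary, and suppose that it contains $\tau_\kappa$. By Theorem~\ref{cited}(i), it contains a $K$-type of highest weight $\mu=\kappa\lambda-b$. For large $\kappa$, the element $w$ in (ii) makes $w\lambda$ dominant, so $w\lambda=\lambda$. Therefore
\[
\omega(\sigma)\leq\kappa^2|\lambda|^2+2\kappa(\lambda,\rho_c-\rho_n-b)+O(1)=\omega_\kappa-2\kappa(\lambda,b)+O(1),
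\]
and $\Box$ acts on $\sigma$ by a scalar $\gg\kappa$. Now decompose $L^2(\Gamma\bs G)$ as a direct integral. The $\pi_\kappa$-isotypic component of $u$ is $Pu$, and the claim follows.
\end{proof}

\subsection{Reduction theory}

Let $A=\exp\mf a$ be the identity component of the real points of a maximal $\mb Q$-split torus. Let $\Sigma$ be its set of roots, with root spaces $\mf g_\alpha$ of dimension $n_\alpha$. Fix positive roots $\Sigma^+$, and put $\mf n=\bigoplus_{\alpha\in\Sigma^+}\mf g_\alpha$ and $N=\exp\mf n$. Let $A^+$ be the set of $a\in A$ with $a^\alpha\geq1$ for all $\alpha\in\Sigma^+$. For $a\in A^+$ we write
\[
y(a):=\max_{\alpha\text{ simple}}a^\alpha,\qquad J(a):=\prod_{\alpha\in\Sigma^+}(a^\alpha)^{n_\alpha},\qquad M(a):=\prod_{\alpha\in\Sigma^+}\Big(1+\frac{a^\alpha}{\sqrt\kappa}\Big)^{n_\alpha}.
\]
All three are equal to $1$ if $A$ is trivial. We need the following facts \cite{Bor}.
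\begin{itemize}
\item[(R1)] We have $G=\bigcup_c\Gamma cA^+\Omega$ for finitely many $c\in\mathbf G(\mb Q)$ and a compact set $\Omega\subset G$.
\item[(R2)] For compact $\Omega$, the elements $\gamma\in\Gamma$ with $a^{-1}\gamma a\in\Omega$ for some $a\in A^+$ lie in finitely many cosets $(\Gamma\cap N)\gamma$.
\item[(R3)] The set $\log(\Gamma\cap N)$ lies between two lattices of $\mf n$, each spanned by rational root vectors. We fix such a basis $\mc B$ of the smaller lattice.
\end{itemize}
Statement (R2) follows from the Siegel property, since $A^+\Omega\subset(\Gamma\cap N)\mf S$ for a suitable Siegel set $\mf S\supset A^+$. As $S_\kappa^\Gamma(cg)=S_\kappa^{c^{-1}\Gamma c}(g)$, statement (R1) reduces all our estimates to sets of the form $A^+\Omega$.

Let $A_0\subset A^+$ be the set of those $a$ for which $a^\alpha$ is a power of $2$ for every simple root $\alpha$.

\begin{lemma}\label{integration}
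For every compact $\Omega$ there is a compact $\Omega'$ such that all measurable $\Theta\geq0$ on $\Gamma\bs G$ satisfy
\[
\int_{\Gamma\bs\Gamma A^+\Omega}\Theta\ll\sum_{a\in A_0}J(a)^{-1}\int_{\Omega'}\Theta(ax)\,dx .
\]
\end{lemma}

\begin{proof}
After enlarging $\Omega$ we may replace $A^+$ by $A_0$. Let $\Omega'=\{\exp Y\mid Y\in\mf n,\ |Y|\leq1\}\,\Omega$. By (R3), for each $g\in a\Omega$ there are $\gg J(a)$ elements $\gamma\in\Gamma\cap N$ with $\gamma g\in a\Omega'$. Thus $a\Omega'$ covers $\Gamma\bs\Gamma a\Omega$ with multiplicity $\gg J(a)$.
\end{proof}

\subsection{The orbit and its asymptotic cone}

If $\ad H$ is diagonalizable over $\mb R$, we write $\mf g_{\geq s}(H)$ for the sum of its eigenspaces with eigenvalue at least $s$, and similarly for other inequalities.

\begin{lemma}\label{orbit}
\begin{itemize}
\item[(i)] If a subspace $\mf v\subset\mf g$ consists of nilpotent elements, then the restriction map $\mc O\to\mf v^*$ is a submersion.
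\item[(ii)] If $0\neq H\in\mf a$, then $\mc O$ does not meet $\mf g_{\geq0}(H)$.
\item[(iii)] If $F\in\mc N$ and $(E,H,F)$ is a triple as in \eqref{defnu}, then $\mc O$ meets $2\pi F+\mf g_{\geq0}(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $X\in\mf v$ is orthogonal to the tangent space $[\mf g,\xi]$, then $[X,\xi]=0$. The stabilizer of $\xi$ is compact, so $X=0$.

(ii) The orbit $\mc O$ is closed. If $\xi\in\mc O\cap\mf g_{\geq0}(H)$, then $\lim_{s\to\infty}\exp(-sH)\xi$ is a point of $\mc O$ fixed by the non-compact group $\exp(\mb RH)$, which is impossible.

(iii) Since $\mf g=[\mf g,F]\oplus\ker\ad E$, the $G$-conjugates of $F+\ker\ad E$ fill a neighbourhood of $F$. Hence $s\xi\in F+\ker\ad E\subset F+\mf g_{\geq0}(H)$ for some $s>0$ and $\xi\in\mc O$. Now apply a suitable element of $\exp(\mb RH)$.
\end{proof}

Writing $s_+=\max(s,0)$, we define
\[
\mc P:=\{H\in\mf a\mid\mc O\cap\mf g_{\geq-1}(H)\neq\emptyset\},\qquad\phi(H):=\sum_s\big(s-\tfrac12\big)_+\dim\mf g_s(H).
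\]
Thus $H\in\mc P$ if and only if some $\xi\in\mc O$ vanishes on all $\mf g_\alpha$ with $\alpha(H)>1$. The function $\phi$ is even and invariant under conjugation, and it is convex on $\mf a$.

\begin{proposition}\label{exponent}
The set $\mc P$ is compact, and $\max_{\mc P}\phi=\nu$.
\end{proposition}

\begin{proof}
Let $F\in\mc N$ be rational. We can choose a rational triple $(E,H,F)$ and, after conjugation by $\mathbf G(\mb Q)$, assume that $H\in\mf a$. By Lemma~\ref{orbit}(iii) we have $H/2\in\mc P$. As $\phi(H/2)=\nu(F)$, this gives $\sup_{\mc P}\phi\geq\nu$.

For fixed $\xi\in\mc O$, the set of $H\in\mf a$ with $\xi\in\mf g_{\geq-1}(H)$ is defined by the inequalities $\alpha(H)\geq-1$, where $\alpha$ runs through the roots occurring in $\xi$. It is bounded by Lemma~\ref{orbit}(ii). So $\mc P$ is a finite union of rational polytopes.

Among the maximizers of $\phi$ on $\mc P$, choose $H_1$ with $B(H_1,H_1)$ maximal. Since $\phi$ is convex and $B(H,H)$ is strictly convex on $\mf a$, the point $H_1$ is a vertex of one of the polytopes. Hence it is rational. Take $\xi\in\mc O$ of the form
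\[
\xi=F+\xi',\qquad F\in\mf g_{-1}(H_1),\quad\xi'\in\mf g_{>-1}(H_1).
\]
By Lemma~\ref{orbit}(i) with $\mf v=\mf g_{\geq1}(H_1)$, we may perturb $\xi$ so that it keeps this form and $F$ becomes rational. Moreover $F=\lim_{s\to\infty}e^{-s}\exp(-sH_1)\xi$ lies in $\mc N$.

By the graded Jacobson--Morozov theorem there is a rational triple $(E,H,F)$ with $E\in\mf g_1(H_1)$ and $H\in\mf g_0(H_1)$. The element $Y=H_1-H/2$ commutes with the triple. Consider $H_t=H/2+tY$. The Weyl element of the triple conjugates $-H_t$ to $H_{-t}$. So the convex function $t\mapsto\phi(H_t)$ is even, and hence non-decreasing for $t\geq0$. Also $B(H,Y)=B([E,F],Y)=0$, so that
\[
B(H_t,H_t)=\tfrac14B(H,H)+t^2B(Y,Y).
\]
We have $F\in\mf g_{-1}(H_t)$ for all $t$, and $\xi'\in\mf g_{>-1}(H_t)$ for $t$ near $1$. For rational $t$ slightly larger than $1$, the element $H_t$ is therefore $\mathbf G(\mb Q)$-conjugate to a point of $\mc P$. If $Y\neq0$, then $B(Y,Y)>0$, and this contradicts the choice of $H_1$. Hence $H_1=H/2$, and $\phi(H_1)=\nu(F)\leq\nu$.
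\end{proof}

\begin{example}\label{examples}
(a) Let $\mathbf G=\mathrm{Sp}_{2n}$ and let $\pi_\kappa$ be holomorphic. Viewed as quadratic forms on $\mb R^{2n}$, the elements of $\mc O$ are definite, so they do not vanish on any long root space. Hence $\mc P$ is the cube on which $|\alpha(H)|\leq1$ for all long roots $\alpha$. Evaluating $\phi$ at a vertex gives $\nu=n(n+1)/4$.

(b) Let $\lambda$ be generic. Regular elements form an open cone, so $L=T$ and $d=|\Sigma^+|=\sum_im_i$. By Lemma~\ref{orbit}(ii), a dominant $H\in\mc P$ satisfies $\alpha(H)\leq1$ for all simple $\alpha$. By Lemma~\ref{orbit}(iii), applied to a regular nilpotent element, the point where all these values are $1$ belongs to $\mc P$. Hence
\[
\nu=\sum_{\alpha\in\Sigma^+}\big(\mathrm{ht}(\alpha)-\tfrac12\big)=\tfrac12\sum_im_i^2 .
\]

(c) Let $\mathbf G$ be split of type $G_2$ and let $\lambda$ be a multiple of the long compact root, so that $d=5$. Let $\alpha$ be the highest root in $\Sigma$. A vector $X\in\mf g_\alpha$ is conjugate to $-X$ and $\mc O$ is connected, so some $\xi\in\mc O$ vanishes on $\mf g_\alpha$. Thus the coroot $\alpha^\vee$ lies in $\mc P$, and $\phi(\alpha^\vee)=7/2$. As $\lambda$ is not regular, $\mc N$ has no regular element. On the other nilpotent orbits $\nu(F)$ takes the values $0,\frac12,\frac52,\frac72$. Hence $\nu=7/2$.
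\end{example}

\section{Construction of the kernel}

For $C\in\{L,K\}$, let $\delta_C(x)$ be the distance from $x$ to $C$ in a left-invariant Riemannian metric on $G$. For $x,x'$ in a compact set and bounded $Y\in\mf n$, we have
\begin{equation}\label{distance}
\begin{gathered}
\delta_C(x^{-1})\asymp\delta_C(x),\qquad\delta_C(xx')\ll\delta_C(x)+\delta_C(x'),\\
\delta_L(x)\asymp|x\lambda-\lambda|,\qquad\delta_C(x^{-1}\exp(Y)\,x)\asymp|Y|.
\end{gathered}
\end{equation}
The last relation holds because $N$ meets every compact subgroup trivially.

\subsection{Localization of the highest weight vector}

Inner products are linear in the first variable. We put
\[
\Phi(x):=\langle\pi(x)v,v\rangle,\qquad\ti X:=\pi(X)-i\kappa\lambda(X)\quad(X\in\mf g).
\]
The operators $\ti X$ are skew-symmetric. Let $V_m$ be the span of the vectors $\ti X_1\cdots\ti X_jv$ with $j\leq m$.

\begin{lemma}\label{localization}
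Let $w,w'\in V_m$. Then $\|\ti Xw\|\ll\sqrt\kappa\,|X|\,\|w\|$. Moreover, for $x$ in a compact set and every $m'\geq0$,
\begin{equation}\label{decay}
|\langle\pi(x)w,w'\rangle|\ll_{m'}\big(1+\sqrt\kappa\,\delta_L(x)\big)^{-m'}\|w\|\,\|w'\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{X_j\}$ be an orthonormal basis of $\mf g$ adapted to $\mf t$, $\mf k$ and $\mf p$. Put $\mc C_K=-\sum_{X_j\in\mf k}X_j^2$, so that $-\sum_jX_j^2=2\mc C_K-\mc C$. On a vector of weight $\mu'$ in a $K$-type of highest weight $\mu$, the operator $-\sum_j\ti X_j^2$ therefore acts by the scalar
\[
2\big(|\mu+\rho_c|^2-|\rho_c|^2\big)-\omega_\kappa-2\kappa(\lambda,\mu')+\kappa^2|\lambda|^2 .
\]
For the components of $w\in V_m$, both $\mu$ and $\mu'$ are $\kappa\lambda+O(1)$. The terms of order $\kappa^2$ cancel, and the scalar is $O(\kappa)$. Hence $\sum_j\|\ti X_jw\|^2\ll\kappa\|w\|^2$, which is the first claim.

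Next choose a unit vector $X\in\mf g$ with $(x\lambda-\lambda)(X)=|x\lambda-\lambda|$, and put $Y=x^{-1}X$. Then
\[
\ti X\pi(x)-\pi(x)\ti Y=i\kappa\,|x\lambda-\lambda|\,\pi(x).
\]
It follows that
\[
\kappa\,\delta_L(x)\,|\langle\pi(x)w,w'\rangle|\ll|\langle\pi(x)w,\ti Xw'\rangle|+|\langle\pi(x)\ti Yw,w'\rangle|.
\]
By the first claim, each application of this inequality gains a factor $(\sqrt\kappa\,\delta_L(x))^{-1}$. Together with the trivial bound, this proves \eqref{decay}.
\end{proof}

\begin{lemma}\label{gaussian}
There is a real quadratic form $q$ on $\mf g$ such that, uniformly for bounded $Y\in\mf g$,
\[
\Phi\big(\exp(Y/\sqrt\kappa)\big)=e^{i\sqrt\kappa\,\lambda(Y)}\big(e^{-q(Y)}+O(\kappa^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
For the positive non-compact roots $\beta$, choose root vectors $W_\beta$ and $W_{-\beta}=\overline{W_\beta}$ with $B(W_\beta,W_{-\beta})=1$. The commutation relation gives
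\[
\|\pi(W_\beta)v\|^2-\|\pi(W_{-\beta})v\|^2=\kappa(\lambda,\beta).
\]
On the other hand,
\[
\sum_\beta\big(\|\pi(W_\beta)v\|^2+\|\pi(W_{-\beta})v\|^2\big)=\langle\pi(\mc C_K-\mc C)v,v\rangle=2\kappa(\lambda,\rho_n)+O(1).
\]
Subtracting, we find $\|\pi(W_{-\beta})v\|\ll1$.

Let $\mf m\subset\mf g_{\mb C}$ be spanned by these $W_{-\beta}$ and by the root vectors of the compact roots $\beta$ with $(\lambda,\beta)>0$. The latter annihilate $v$. Write $Y=Y^0+Y^-+Y^+$ with $Y^0\in\mf l$, $Y^-\in\mf m$ and $Y^+=\overline{Y^-}$. Then
\[
\ti{Y^0}v=0,\qquad\lambda(Y^\pm)=0,\qquad\|\pi(Y^+)^*v\|=\|\pi(Y^-)v\|\ll1 .
\]
For $0\leq s\leq1$ put $U(s)=\exp(s\ti Y/\sqrt\kappa)$ and $h(s)=\langle U(s)v,v\rangle$. We obtain
\[
h'(s)=\kappa^{-1/2}\langle U(s)\pi(Y^+)v,v\rangle+O(\kappa^{-1/2}).
\]
Here $U(s)\pi(Y^+)=\pi\big(Y^++s\kappa^{-1/2}[Y,Y^+]+O(\kappa^{-1})\big)U(s)$. By Lemma~\ref{localization}, every $X\in\mf g_{\mb C}$ satisfies $\langle\pi(X)U(s)v,v\rangle=i\kappa\lambda(X)h(s)+O(\sqrt\kappa|X|)$. We use this for the second and third terms, and the bound $\|\pi(Y^+)^*v\|\ll1$ for the first. The result is
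\[
h'(s)=is\,\lambda([Y^-,Y^+])\,h(s)+O(\kappa^{-1/2}),\qquad h(0)=1 .
\]
The number $\lambda([Y^-,Y^+])$ is purely imaginary. So the lemma holds with $q(Y)=-\frac i2\lambda([Y^-,Y^+])$.
\end{proof}

\subsection{Counting lattice points}

Fix a bi-$K$-invariant function $\chi\in C_c^\infty(G)$ with $0\leq\chi\leq1$ and $\chi=1$ near $K$. Let $\Omega_0=(\supp\chi)(\supp\chi)^{-1}$. For $C\in\{L,K\}$ put
\[
\eta_C(x):=\mathbf 1_{\Omega_0}(x)\big(1+\sqrt\kappa\,\delta_C(x)\big)^{-\dim G-1}.
\]
Note that $\|\eta_L\|_1\ll\kappa^{-d}$.

\begin{lemma}\label{counting}
Let $a\in A^+$, and suppose that $g$ or $h$ lies in $a\Omega$. Then $O(J(a))$ elements $\gamma\in\Gamma$ satisfy $g^{-1}\gamma h\in\Omega_0$. Moreover, for $R\geq0$,
\[
\sum_{\substack{\gamma\in\Gamma\\ \sqrt\kappa\,\delta_C(g^{-1}\gamma h)\geq R}}\eta_C(g^{-1}\gamma h)\ll\frac{M(a)}{1+R}.
\]
\end{lemma}

\begin{proof}
By dyadic decomposition it suffices to show that, for bounded $s>0$,
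\begin{equation}\label{count}
\#\{\gamma\in\Gamma\mid\delta_C(g^{-1}\gamma h)\leq s\}\ll\prod_{\alpha\in\Sigma^+}(1+sa^\alpha)^{n_\alpha}.
\end{equation}
Taking quotients of two such elements and using \eqref{distance}, we reduce to the case $g=h\in a\Omega$, with $s$ replaced by $O(s)$. By (R2), the elements in question then lie in a bounded number of cosets of $\Gamma\cap N$. If $\gamma$ and $\gamma'$ are two of them in the same coset, then $\gamma'\gamma^{-1}=\exp X\in\Gamma\cap N$, and \eqref{distance} gives $|a^{-1}X|\ll s$. Now \eqref{count} follows from (R3).
\end{proof}

\subsection{Periodization}

Our kernel is the truncated matrix coefficient $\psi:=\chi\Phi$. Under left translation by $K$, the function $\overline{\psi(x)}=\chi(x)\langle v,\pi(x)v\rangle$ transforms like $v$. Since $\tau_\kappa$ has multiplicity one in $\pi$, we get
\begin{equation}\label{ckappa}
\pi(\overline\psi)v=c_\kappa v,\qquad c_\kappa=\int_G\chi|\Phi|^2\asymp\kappa^{-d}.
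\end{equation}
The upper bound for $c_\kappa$ follows from \eqref{decay}. The lower bound follows from Lemma~\ref{gaussian} and the right $L$-invariance of $|\Phi|$. Consequently, every $f\in\mc S_\kappa(\Gamma)$ satisfies
\begin{equation}\label{reproducing}
c_\kappa f(g)=\int_Gf(gx)\overline{\psi(x)}\,dx=\langle f,u_g\rangle,\qquad u_g(h):=\sum_{\gamma\in\Gamma}\psi(g^{-1}\gamma h).
\end{equation}
Write $f_j=\iota_j(v)$. For a smooth vector $w$ put $\Psi_w(g)=(\iota_j(w)(g))_j$, so that $S_\kappa^\Gamma=|\Psi_v|^2$.

\begin{proposition}\label{pretrace}
Let $g\in a\Omega$ with $a\in A^+$, and let $m\geq0$.
\begin{itemize}
\item[(i)] For $X\in\mf g$ and $w=\ti X^mv$, we have $|\Psi_w(g)|^2\ll(\kappa|X|^2)^m\,\kappa^dM(a)$.
\item[(ii)] We have
\[
S_\kappa^\Gamma(g)=c_\kappa^{-1}\sum_{\substack{\gamma\in\Gamma\\ g^{-1}\gamma g\in\Omega_0}}\Phi(g^{-1}\gamma g)+O\big(\kappa^{-m}J(a)\big).
\]
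\end{itemize}
\end{proposition}

\begin{proof}
(i) We may assume that $|X|=1$. By \eqref{ckappa} and the Leibniz rule, $c_\kappa w=\pi(\psi_1)v$, where $\psi_1$ is a sum of products of a derivative of $\chi$ with a function $\langle\ti X^jv,\pi(x)v\rangle$, $j\leq m$. Lemma~\ref{localization} gives $|\psi_1|\ll\kappa^{m/2}\eta_L$. By Bessel's inequality and Lemma~\ref{counting},
\[
c_\kappa^2|\Psi_w(g)|^2\leq\int_{\Gamma\bs G}\Big|\sum_\gamma\psi_1(g^{-1}\gamma h)\Big|^2dh\leq\|\psi_1\|_1\sup_h\sum_\gamma|\psi_1(g^{-1}\gamma h)|\ll\kappa^{m-d}M(a).
\]

(ii) By \eqref{reproducing} we have $c_\kappa^2S_\kappa^\Gamma(g)=\|Pu_g\|_2^2$, and $u_g$ is a highest weight vector of type $\tau_\kappa$. Since $\Box\Phi=0$, the function $\Box\psi$ vanishes near $K$. By \eqref{decay} it is therefore $O(\kappa^{-m})$ for every $m$. Estimating as in (i) gives $\|\Box u_g\|_2^2\ll\kappa^{-m}J(a)$. Hence Proposition~\ref{gap} yields
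\[
c_\kappa^2S_\kappa^\Gamma(g)=\|u_g\|_2^2+O(\kappa^{-m}J(a)).
\]
Unfolding, we find
\[
\|u_g\|_2^2=\sum_\gamma\int_G\psi(g^{-1}\gamma gx)\overline{\psi(x)}\,dx ,
\]
and only the $O(J(a))$ terms with $g^{-1}\gamma g\in\Omega_0$ contribute. In each of them we may replace the first factor $\psi$ by $\Phi$, with an error $O(\kappa^{-m})$. By \eqref{ckappa} the integral then becomes $c_\kappa\Phi(g^{-1}\gamma g)$. As $m$ is arbitrary, (ii) follows.
\end{proof}

\section{Sup-norm bounds on average}

\subsection{The upper bound}

We first compare the period of a form along a root with its frequency.

\begin{lemma}\label{phase}
Let $X\in\mc B\cap\mf g_\alpha$, $a\in A^+$ and $x\in\Omega$. Put $\vartheta=\kappa a^{-\alpha}(x\lambda)(X)$. Then, for every $m\geq0$,
\[
S_\kappa^\Gamma(ax)\ll\kappa^dM(a)\Big(1+\frac{a^\alpha}{\sqrt\kappa}\,|e^{i\vartheta}-1|\Big)^{-2m}.
\]
\end{lemma}

\begin{proof}
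Let $g=ax$ and $Y=g^{-1}X$. Then $|Y|\ll a^{-\alpha}$ and $\kappa\lambda(Y)=\vartheta$. Since $\exp X\in\Gamma$, the vector-valued function $h(s)=e^{-i\vartheta s}\Psi_v(g\exp sY)$ satisfies $h(s+1)=e^{-i\vartheta}h(s)$. Its $m$-th finite difference at $0$ is thus $(e^{-i\vartheta}-1)^mh(0)$. This difference is bounded by the supremum on $[0,m]$ of
\[
|h^{(m)}(s)|=|\Psi_{\ti Y^mv}(g\exp sY)|.
\]
The points $x\exp sY$ stay in a compact set. So Proposition~\ref{pretrace}(i) gives
\[
|e^{i\vartheta}-1|^{2m}S_\kappa^\Gamma(g)\ll(\kappa a^{-2\alpha})^m\kappa^dM(a).
\]
Combining this with the case $m=0$ proves the lemma.
\end{proof}

\begin{proposition}\label{negligible}
For every compact $\Omega$ there is a constant $C_0\geq1$ with the following property. If $a\in A^+$ and $H_a:=\log a/\log(C_0\kappa)$ does not lie in $\mc P$, then
\[
S_\kappa^\Gamma(ax)\ll(\kappa\,y(a))^{-m}\qquad(x\in\Omega,\ m\geq0).
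\]
\end{proposition}

\begin{proof}
Choose $C_0\geq1$ with $|(x\lambda)(X)|\leq C_0$ for all $x\in\Omega$ and $X\in\mc B$. Note that $M(a)$ is bounded by a constant times a fixed power of $y(a)$.

Suppose first that $y(a)\leq\kappa^2$. Let $I$ be the set of positive roots with $a^\alpha>C_0\kappa$. Since $H_a\notin\mc P$, no point of $\mc O$ vanishes on $\bigoplus_{\alpha\in I}\mf g_\alpha$. There are finitely many sets $I$, and $\Omega$ is compact. So there exist $\alpha\in I$ and $X\in\mc B\cap\mf g_\alpha$ with $|(x\lambda)(X)|\gg1$. In Lemma~\ref{phase} we then have $\kappa a^{-\alpha}\ll|\vartheta|\leq1$. It follows that $S_\kappa^\Gamma(ax)\ll\kappa^{d-m}M(a)$ for all $m$, which suffices.

Now suppose that $y(a)=a^\alpha>\kappa^2$ for a simple root $\alpha$. Let $X_1,\dots,X_l$ be the elements of $\mc B$ whose roots involve $\alpha$, ordered by decreasing height. Let $N^{(j)}$ be the normal subgroup of $N$ whose Lie algebra is spanned by $X_1,\dots,X_j$. Let $\Psi^{(j)}(g)$ be the mean of $\Psi_v(ng)$ over $(\Gamma\cap N^{(j)})\bs N^{(j)}$. Then $\Psi^{(0)}=\Psi_v$. Also $\Psi^{(l)}=0$ by Theorem~\ref{cited}(iii), because $N^{(l)}$ is the unipotent radical of a maximal rational parabolic subgroup.

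Put $g=ax$. The function $s\mapsto\Psi^{(j-1)}(\exp(sX_j)g)$ has period $1$ and mean $\Psi^{(j)}(g)$. Hence, for $m\geq1$, the difference $\Psi^{(j-1)}(g)-\Psi^{(j)}(g)$ is bounded by the supremum of its $m$-th derivative. That derivative is a mean of values $\Psi_w(ng)$, where $n\in N$ is bounded and $w=\pi(g^{-1}X_j)^mv$. We have $|g^{-1}X_j|\ll y(a)^{-1}$, and $a^{-1}ng$ stays in a compact set. Expanding $\pi(Y)=\ti Y+i\kappa\lambda(Y)$ and using Proposition~\ref{pretrace}(i), we obtain
\[
S_\kappa^\Gamma(ax)\ll(\kappa/y(a))^{2m}\kappa^dM(a)\leq y(a)^{-m}\kappa^dM(a).
\]
Since $m$ is arbitrary, the proposition follows.
\end{proof}

\begin{theorem}\label{upper}
We have $\sup_GS_\kappa^\Gamma\ll\kappa^{d+\nu}$ and $\dim\mc S_\kappa(\Gamma)\ll\kappa^d$.
\end{theorem}

\begin{proof}
By (R1) and Proposition~\ref{negligible}, we need only consider points $ax$ with $H_a\in\mc P$. For these,
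\[
1+a^\alpha/\sqrt\kappa\ll(C_0\kappa)^{(\alpha(H_a)-1/2)_+}.
\]
Proposition~\ref{exponent} now gives $M(a)\ll(C_0\kappa)^{\phi(H_a)}\ll\kappa^\nu$. The first claim follows from Proposition~\ref{pretrace}(i) with $m=0$.

The dimension is the integral of $S_\kappa^\Gamma$ over $\Gamma\bs G$, which we estimate by Lemma~\ref{integration}. The terms with $H_a\notin\mc P$ contribute $O(1)$. In the other terms $y(a)$ is at most a fixed power of $\kappa$, and
\[
J(a)^{-1}M(a)\ll\prod_{\alpha\text{ simple}}\big(a^{-\alpha}+\kappa^{-1/2}\big).
\]
The sum of the right-hand side over these $a\in A_0$ is $O(1)$, which gives the second claim.
\end{proof}

\subsection{The lower bound}

Fix a rational $F\in\mc N$ with $\nu(F)=\nu$, and a rational triple $(E,H,F)$. After conjugating the triple by $\mathbf G(\mb Q)$, we may assume that $H\in\mf a$ is dominant. Write $\mf g_j=\mf g_j(H)$, and let $X_j$ denote the component of $X\in\mf g$ in $\mf g_j$. Let $G_0$ be the centralizer of $H$ and let $Z$ be the centre of $G$. Put
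\[
N_1=\exp\mf g_{\geq1},\qquad N_2=\exp\mf g_{\geq2},\qquad Q=G_0N_1,\qquad a_t=\exp\big(\tfrac12(\log t)H\big).
\]
By Lemma~\ref{orbit}(iii) there is an $x\in G$ with
\begin{equation}\label{slice}
\xi:=x\lambda\in2\pi F+\mf g_{\geq0}.
\end{equation}
The next lemma removes the influence of torsion.

\begin{lemma}\label{separation}
One can replace $\Gamma$ by a $\mathbf G(\mb Q)$-conjugate, and $(F,x)$ by another pair satisfying \eqref{slice} with $F\in\mf g_{-2}$ rational, so that for all large $t$
\[
\delta_L(x^{-1}a_t^{-1}\gamma a_tx)\gg t^{-1/2}\qquad(\gamma\in\Gamma,\ \gamma\notin ZN_2).
\]
\end{lemma}

\begin{proof}
Suppose first that $F=0$, so that $a_t=1$. The span of $\mc O$ is a non-zero ideal of $\mf g$, and $\mathbf G$ is almost $\mb Q$-simple. So a rational element that fixes $\mc O$ pointwise is central. Hence we can choose $x$ such that no non-central $\gamma\in\Gamma$ fixes $x\lambda$. As $\Gamma$ acts properly on $\mc O$, we even get $\delta_L(x^{-1}\gamma x)\gg1$.

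Now let $F\neq0$. We keep $x$ in a fixed compact neighbourhood of its initial value. We need only consider $\gamma$ for which the distance in question is at most $1$, so that $a_t^{-1}\gamma a_t$ is bounded. In a rational basis, the entries of $\Ad\gamma$ have bounded denominators. Conjugation by $a_t^{-1}$ multiplies the block $\mf g_i\to\mf g_j$ by $t^{(i-j)/2}$. For large $t$ the blocks with $j<i$ must therefore vanish. Thus
\[
\gamma=\ell\exp X\in Q,\qquad X\in\mf g_{\geq1},
\]
where $\ell$ belongs to a finite set $\mc F\subset G_0$. This set can be kept fixed when $\Gamma$ is conjugated by a rational element of $N_1$.

We make two choices. First, $G_0F$ is open in $\mf g_{-2}$. So there is a $g_0\in G_0$ near $1$ such that $g_0F$ is rational and is moved by every $\ell\in\mc F$ that acts non-trivially on $\mf g_{-2}$. We replace $(F,x)$ by $(g_0F,g_0x)$. The map $\ad F\colon\mf g_1\to\mf g_{-1}$ remains bijective.

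Second, $\Gamma\cap Q$ acts on $Q/G_0N_2\cong\mf g_1$ by affine maps. The linear part of $\ell\exp X$ is $\Ad\ell$, and for fixed $\ell$ the translation parts form a discrete set. Consider the elements for which $\ell\in\mc F$ acts non-trivially on $\mf g_1$. Their fixed points form a locally finite union of proper affine subspaces. After conjugating $\Gamma$ by a rational element of $N_1$, we may assume that this union avoids the origin. Then $X_1=0$ implies that $\ell$ acts trivially on $\mf g_1$. Moreover, $X_1\neq0$ implies $|X_1|\gg1$.

By \eqref{distance}, the distance in the lemma is comparable to $|a_t^{-1}\gamma a_t\xi-\xi|$. By \eqref{slice}, the components of this vector in $\mf g_{-2}$ and $\mf g_{-1}$ are
\[
2\pi(\ell F-F)\qquad\text{and}\qquad2\pi t^{-1/2}\,\ell[X_1,F].
\]
So the required bound holds unless $\ell F=F$ and $X_1=0$. In that case $\ell$ acts trivially on $\mf g_{-2}$ and $\mf g_1$, and by duality on $\mf g_2$ and $\mf g_{-1}$. By $\mf{sl}_2$-theory, the subalgebra generated by these four spaces contains every $\mf g_j$ with $j\neq0$. It is also normalized by $\mf g_0$. It is therefore a non-zero rational ideal, hence all of $\mf g$. Thus $\ell\in Z$ and $\gamma\in ZN_2$.
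\end{proof}

\begin{theorem}\label{lower}
Suppose that $\Gamma$ is neat or that $\pi_\kappa$ has trivial central character. Then $\sup_GS_\kappa^\Gamma\gg\kappa^{d+\nu}$ and $\dim\mc S_\kappa(\Gamma)\gg\kappa^d$.
\end{theorem}

\begin{proof}
Conjugating $\Gamma$ changes neither quantity, so we may assume the conclusion of Lemma~\ref{separation}. Consider $\gamma=z\exp X\in\Gamma\cap ZN_2$. If $\Gamma$ is neat, then $z=1$. So under either hypothesis $\pi(z)=1$. Since $\exp(|Z|X)\in\Gamma$, the vectors $X$ lie in a fixed rational lattice by (R3). Let $D$ be a large integer such that $D\cdot B(F,X)\in\mb Z$ for all of them. Put
\[
t=\kappa/D,\qquad g=a_tx,\qquad V=\prod_{j\geq2}\big(t^{j/2}\kappa^{-1/2}\big)^{\dim\mf g_j}.
\]
Below, $\kappa$ is large in terms of $D$, and constants are independent of $D$ unless indicated. Then $M(a_t)\asymp V$, and $V\asymp_D\kappa^\nu$. We estimate the sum in Proposition~\ref{pretrace}(ii).

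For $\gamma=z\exp X\in\Gamma\cap ZN_2$, put $Y=\sqrt\kappa\,g^{-1}X$. By \eqref{slice},
\[
\sqrt\kappa\,\lambda(Y)=\kappa\,\xi(a_t^{-1}X)=2\pi D\cdot B(F,X)\in2\pi\mb Z .
\]
For $|Y|\leq\sqrt D$, Lemma~\ref{gaussian} therefore gives
\[
\Phi(g^{-1}\gamma g)=e^{-q(Y)}+O_D(\kappa^{-1/2}),
\]
so all these terms have positive real part. By (R3), the number of them with $|Y|\leq1$ is $\gg V$. Hence the real part of their sum is at least $c_1V$, with $c_1>0$ independent of $D$.

Every remaining term has $\sqrt\kappa\,\delta_L(g^{-1}\gamma g)\gg\sqrt D$. For $\gamma\in ZN_2$ this follows from \eqref{distance}, and otherwise from Lemma~\ref{separation}. By \eqref{decay} and Lemma~\ref{counting}, these terms contribute $O(D^{-1/2}V)$. We fix $D$ so large that this is at most $c_1V/2$. As $J(a_t)$ is at most a fixed power of $\kappa$, we conclude that
\[
S_\kappa^\Gamma(g)\gg c_\kappa^{-1}V\gg\kappa^{d+\nu}.
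\]

Finally, the first paragraph of the proof of Lemma~\ref{separation} gives a non-empty open set of points $x$ on which $\delta_L(x^{-1}\gamma x)\gg1$ for all non-central $\gamma$. On this set Proposition~\ref{pretrace}(ii) and \eqref{decay} give $S_\kappa^\Gamma\gg\kappa^d$. Integration yields $\dim\mc S_\kappa(\Gamma)\gg\kappa^d$.
\end{proof}

Theorems~\ref{upper} and~\ref{lower} together prove Theorem~\ref{main}.

\subsection{Sup-norms of individual forms}

From now on $\mathbf G$ is split of rank $r\geq2$ and $\lambda$ is generic. Thus $n_\alpha=1$ for all $\alpha$, and $d=|\Sigma^+|$. The root system is irreducible. It is not of type $A_2$, because $\mathrm{SL}_3(\mb R)$ has no compact Cartan subgroup. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and put
\[
\phi^*(H):=\sum_{\alpha\in\Sigma^+}\Big((1-\alpha(H))_++\big(\alpha(H)-\tfrac12\big)_+\Big).
\]

\begin{lemma}\label{cube}
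If $0\leq\alpha_i(H)\leq1$ for all $i$, then $\displaystyle\phi^*(H)\leq\nu-\frac1{2r}\sum_{i=1}^r(1-\alpha_i(H))$.
\end{lemma}

\begin{proof}
By convexity it suffices to check the vertices of the cube. For a set $I$ of simple roots, let $H_I$ be the vertex at which the roots in $I$ vanish and the others equal $1$. By Example~\ref{examples}(b), $\phi^*(H_\emptyset)=\nu$. Let $\mathrm{ht}_I(\alpha)$ be the sum of the coefficients of $\alpha$ at the roots in $I$, and let $p_I$ be the number of positive roots spanned by $I$. Then
\[
\nu-\phi^*(H_I)=\sum_{\alpha\in\Sigma^+}\mathrm{ht}_I(\alpha)-\tfrac32p_I .
\]
It suffices to show that this is at least $\frac12$ for $I\neq\emptyset$. It is additive over the connected components of $I$, so let $I$ be connected.

Counting nodes and edges of the Dynkin diagram gives $p_I\geq2|I|-1$. The positive roots spanned by $I$ contribute at least $2p_I-|I|$ to the sum. If $|I|<r$, the sum of a root in $I$ and an adjacent simple root outside $I$ contributes one more. If $|I|=r$, we gain one from a root of height $3$, which exists since the type is neither $A_1$ nor $A_2$. In both cases
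\[
\nu-\phi^*(H_I)\geq\tfrac12p_I-|I|+1\geq\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{individual}]
We have $\sup S_\kappa^\Gamma\leq\sum_j\|f_j\|_\infty^2\leq\sum_j\|\mathbf f_j\|_\infty^2$. In view of Theorem~\ref{main}, it remains to bound the last sum by $O(\kappa^{d+\nu})$.

Let $2d_0=\dim K/L$, so that $\dim\tau_\kappa\ll\kappa^{d_0}$ by Weyl's dimension formula. By \eqref{decay} we have $|\psi|\ll\eta_L^2$. Also $\delta_L(kx)\geq\delta_K(x)$ for $k\in K$. Since $K\lambda$ is a compact manifold of dimension $2d_0$, it follows that
\[
\int_K|\psi(kx)|\,dk\ll\eta_K(x)\int_K\eta_L(kx)\,dk\ll\kappa^{-d_0}\eta_K(x).
\]
By Schur orthogonality, $|\mathbf f(g)|^2=\dim\tau_\kappa\int_K|f(gk)|^2dk$. We apply the Cauchy--Schwarz inequality to \eqref{reproducing} at the points $gk$, and use $c_\kappa^{-2}\|\psi\|_1\ll\kappa^d$. This gives
\[
|\mathbf f(g)|^2\ll\kappa^d\int_G\eta_K(x)|f(gx)|^2dx=\kappa^d\int_{\Gamma\bs G}|f(h)|^2\sum_{\gamma\in\Gamma}\eta_K(g^{-1}\gamma h)\,dh .
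\]
By (R1) and Lemmas~\ref{integration} and~\ref{counting}, the right-hand side has a bound independent of $g$. Summing that bound over the basis, we obtain
\begin{equation}\label{reduction}
\sum_j\|\mathbf f_j\|_\infty^2\ll\kappa^d\sum_c\sum_{a\in A_0}\frac{M(a)}{J(a)}\int_\Omega S_\kappa^{c^{-1}\Gamma c}(ax)\,dx
\end{equation}
for a suitable compact set $\Omega$. We treat $c=1$, the other terms being of the same form.

By Proposition~\ref{negligible}, the terms with $H_a\notin\mc P$ contribute $O(1)$ to the sum over $a$. For the other terms, $0\leq\alpha_i(H_a)\leq1$ by Lemma~\ref{orbit}(ii). Write $\mc B=\{X_\alpha\}$ and $s_\alpha=(x\lambda)(X_\alpha)$. Apply Lemma~\ref{phase} with $m=d$ to the root that gives the strongest bound. We get
\[
S_\kappa^\Gamma(ax)\ll\kappa^dM(a)\prod_{\alpha\in\Sigma^+}\Big(1+\frac{a^\alpha}{\sqrt\kappa}\big|e^{i\kappa s_\alpha/a^\alpha}-1\big|\Big)^{-2}.
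\]
By Lemma~\ref{orbit}(i), the map $x\mapsto(s_\alpha)_\alpha$ is a submersion. So the image of Haar measure on $\Omega$ has bounded density and compact support, and we may integrate over each $s_\alpha$ separately.

On a bounded interval, the factor belonging to $\alpha$ has $O(1+\kappa/a^\alpha)$ peaks, each with integral $O(\kappa^{-1/2})$. Its integral is therefore $\ll\min\big(1,(1+\kappa/a^\alpha)\kappa^{-1/2}\big)$. We use the first of these bounds if $a^\alpha\leq\sqrt\kappa$, and the second otherwise. Since $d=|\Sigma^+|$, this yields
\[
\frac{M(a)}{J(a)}\int_\Omega S_\kappa^\Gamma(ax)\,dx\ll\prod_{\alpha\in\Sigma^+}\Big(1+\frac\kappa{a^\alpha}\Big)\Big(1+\frac{a^\alpha}{\sqrt\kappa}\Big)\ll(C_0\kappa)^{\phi^*(H_a)}.
\]
By Lemma~\ref{cube}, the last expression is
\[
\ll\kappa^\nu\prod_{i=1}^r\Big(\frac{a^{\alpha_i}}{C_0\kappa}\Big)^{1/(2r)}.
\]
Each $a^{\alpha_i}$ runs through powers of $2$ not exceeding $C_0\kappa$. Hence the sum over $a$ in \eqref{reduction} is $O(\kappa^\nu)$, as required. The last assertion of the theorem follows from Markov's inequality.
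\end{proof}

\end{document}
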